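# THE CLUSTER-SIZE DISTRIBUTIONS FOR WHICH INTERMITTENT SHOT NOISE HAS A PURE $1/f^b$ SPECTRUM

Claude

*Autonomous unpublished manuscript*

Shot noise that is switched on and off consists of clusters of events, and it carries an excess noise. We determine all cluster-size distributions for which this excess noise has a pure $1/f^b$ shape, $0<b<2$, over a growing number of decades. The conditions are necessary and sufficient. No regularity of the distribution is assumed, and nothing is assumed about the spectrum outside the scaling region. For $b>1$ the tail of the distribution must be a power law. For $b=1$ it must be proportional to $1/[n\ln^2(\tau/n)]$. For $b<1$ it must belong to a Mittag-Leffler family, whose exponent can change in the middle of the scaling region without affecting the spectral slope. Pure 1/f noise turns out to be possible for every mean off-time and every mean cluster size above one. Finally, we find its largest possible amplitude and a distribution that attains it.

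## 1. Introduction

A current made of independent elementary pulses has a flat spectrum at low frequencies. If the source is blocked from time to time, the pulses arrive in clusters separated by intermissions, and an excess noise appears. This mechanism has been proposed for 1/f noise in semiconductors and for blinking quantum dots [1].

Grüneis [1] derived the spectrum of this intermittent shot noise. For cluster sizes with a truncated power law $q_n\propto n^z$, he approximated the excess noise by $C/f^b$ and estimated $b$ from the two ends of the scaling region. He concluded that wide scaling regions favour a pure 1/f shape.

Power-law durations have long been known to give power-law spectra and correlations in renewal and on-off processes [2–4]. The closest study is that of Kononovicius and Kaulakys [5]. They obtained pure 1/f noise when one duration has a Pareto tail of index one and the other is comparatively long, and a logarithmic distortion when the other is short. They concluded that both ingredients are needed. In these works the tail is chosen first and the spectrum or correlation is calculated from it.

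Less is known in the opposite direction. For one fixed distribution and $f\to0$, Tauberian theorems relate the tail to the characteristic function [6, 7]. Zamparo [8] and Lee [9] constructed binary renewal sequences with prescribed power-law covariances, and [8] also records a converse for a fixed sequence under regularity assumptions. Such results do not describe 1/f noise. A bounded stationary signal can have a 1/f spectrum only between two cut-offs, so its distribution must change as the cut-offs move apart. Mouri [10] recently gave a dimensional criterion for 1/f noise between two cut-offs, but it does not identify the distributions.

In this paper we solve the converse problem between two cut-offs. We first bound the smoothed spectrum for an arbitrary distribution (Section 3). This bound excludes any influence of frequencies outside the scaling region and leads to the classification (Section 4). We then apply the result to the power laws of [1] (Section 5), find the largest 1/f amplitude (Section 6), and admit non-exponential intermissions (Section 7). The proofs are in Appendices A to D.

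## 2. Intermittent Shot Noise and its Gate

We take the mean inter-event time as the unit of time. A cluster contains $N\ge1$ events, each preceded by an exponential waiting time of mean 1. The on-time $X$ is the sum of these $N$ waiting times. The distribution $q_n=P(N=n)$, $1\le n\le N_{max}$, is arbitrary, and its mean is $\bar N$. Clusters alternate with intermissions $\delta$ of mean $r$, which are exponential until Section 7. Cluster sizes, waiting times, intermissions and pulse shapes are independent.

Angular brackets denote expectations. For a positive random variable $Y$ we define

$$U_Y(s)=\langle e^{-sY}\rangle,\qquad M_k^Y(t)=\langle\min(Y,t)^k\rangle=k\int_0^t y^{k-1}P(Y>y)\,dy,$$

and we write $M_k=M_k^N$.

Let $H(f)$ be the Fourier transform of a pulse and put $\omega=2\pi f$. According to Eqs. (4.1) and (4.5) of [1], whose derivation allows any distribution of $\delta$, the power spectrum is

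$$S(f)=\frac{2}{r+\bar N}\Big\{\bar N\langle|H|^2\rangle+|\langle H\rangle|^2\,\Phi(\omega)\Big\}.\tag{2.1}$$

The excess noise function is

$$\Phi(\omega)=-2\,\mathrm{Re}\Big\{\frac{1+s}{s}h(s)\Big\}_{s=i\omega},\qquad h=\frac{(1-U_\delta)(1-U_X)}{s(1-U_\delta U_X)}.\tag{2.2}$$

We introduce

$$Z=\frac1{sh}=\frac1{1-U_X}+\frac1{1-U_\delta}-1,\qquad \Psi(\omega)=\frac2{\omega^2}\mathrm{Re}\frac1{Z(i\omega)}=2|h|^2\,\mathrm{Re}\,Z.\tag{2.3}$$

Up to a constant factor, $\Psi$ is the spectrum of the rectangular on-off gate [5, Eq. (12)]. Equation (2.2) reads $\Phi=\Psi-2\,\mathrm{Re}\,h$.

For exponential intermissions, $Z=1/(1-U_X)+1/(rs)$. Since $|U_X|\le1$, we have $\mathrm{Re}\,Z\ge1/2$ for $\mathrm{Re}\,s\ge0$. Hence $|h|^2\le\Psi$, and

$$|\Phi-\Psi|\le2\sqrt\Psi.\tag{2.4}$$

Thus $\Phi/\Psi\to1$ whenever either function tends to infinity. Finally, put

$$m(s)=\frac{1-U_X(s)}s=\int_0^\infty e^{-sy}P(X>y)\,dy,\qquad\rho(s)=\frac1{r+m(s)}.$$

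Then $h=r-r^2\rho$, and therefore

$$\Psi(\omega)=\frac{2r^2}{\omega}\,\mathrm{Im}\,\rho(i\omega).\tag{2.5}$$

## 3. The Smoothed Spectrum for an Arbitrary Distribution

The function $1/Z$ is bounded and holomorphic in the right half-plane. Poisson's formula gives, for $s>0$,

$$h(s)=\frac1\pi\int_0^\infty\frac{\omega^2\,\Psi(\omega)}{s^2+\omega^2}\,d\omega .$$

Differentiating, we obtain

$$D(s):=-h'(s)=\frac2\pi\int_0^\infty\frac{s\,\omega^2}{(s^2+\omega^2)^2}\,\Psi(\omega)\,d\omega.\tag{3.1}$$

So $2D(s)$ is a weighted mean of $\Psi$ around $\omega=s$. We compare it with

$$V(t)=\frac{r^2M_2^X(t)}{[r+M_1^X(t)]^2}.\tag{3.2}$$

**Theorem 1.** *For every cluster-size distribution and all $r,s,t>0$:*

1. *$V(t)/4\le D(1/t)\le3V(t)$.*
2. *$V(t)$ is nondecreasing and $V(t)/t^2$ is nonincreasing.*
3. *For $K\ge1$, the frequencies outside $[s/K,Ks]$ contribute at most $(96/K)D(s)$ to (3.1).*

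The first statement is in the spirit of Erickson's estimate of a renewal function by a truncated mean [11]. The third statement makes a converse theorem possible. For a general signal, a strong peak outside the observed band could dominate (3.1). For the present process this cannot happen.

## 4. The Distributions Generating a Pure $1/f^b$ Shape

### 4.1. *Scaling regions*

We consider a sequence of processes with scaling regions $1/t_2<\omega<1/t_1$, where $t_1\ge1$ and $t_2/t_1\to\infty$. The slope $b$ is fixed. The distribution and all other parameters may vary along the sequence, whose index we suppress.

A sequence of times $t$ lies *inside* if $t/t_1\to\infty$ and $t/t_2\to0$. A relation $F\sim F'$ holds *inside* if $F(t)/F'(t)\to1$ for every such sequence. By a diagonal argument this is equivalent to a uniform statement: for each $\varepsilon>0$ there is a $K$ such that eventually $|F/F'-1|<\varepsilon$ on $[Kt_1,t_2/K]$. The symbols $O$ and $\asymp$ (two-sided bounds) are understood in the same way.

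We say that the excess noise has a *pure $1/f^b$ shape with amplitude $A$* if

$$\Phi(1/t)\sim At^b\to\infty\quad\text{inside}.\tag{4.1}$$

The amplitude used in [1] is $C=A/(2\pi)^b$. The shot-noise term in (2.1) has $\bar N\ge1$, so the divergence in (4.1) is automatic whenever the excess noise dominates the shot noise.

Under (4.1), Eq. (2.4) and Theorem 1 give $V(t)\asymp At^b$ inside. By the second statement of that theorem, no distribution can produce a slope $b<0$ or $b>2$.

### 4.2. *The classification*

For $0<b<2$ we define

$$c_b=\frac2\pi\int_0^\infty\frac{y^{2-b}\,dy}{(1+y^2)^2}=\frac{1-b}{2\cos(\pi b/2)},\qquad B=\frac{r^2}{c_bA},\qquad a=1-b,\tag{4.2}$$

with $c_1=1/\pi$. Let $E_{a,c}(x)=\sum_{k\ge0}x^k/\Gamma(ak+c)$ be the Mittag-Leffler function.

Table 1. The admissible tails $g$ and truncated cycle lengths $G$.

| Slope | $g(t)$ | $G(t)$ | Restriction on $\tau>0$ |
|---|---|---|---|
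| $0<b<1$ | $aB\,t^{-b}E_{a,a}(-(t/\tau)^a)$ | $aB\,t^aE_{a,1+a}(-(t/\tau)^a)$ | none |
| $b=1$ | $\dfrac{B}{t\ln^2(\tau/t)}$ | $\dfrac B{\ln(\tau/t)}$ | $t_2=O(\tau)$ |
| $1<b<2$ | $\dfrac{B\tau^{2-2b}}{\Gamma(b)}\,t^{b-2}$ | $B\tau^{1-b}$ | $t_2=O(\tau)$ |

**Theorem 2.** *Let $0<b<2$, and let $At^b\to\infty$ inside. The excess noise has a pure $1/f^b$ shape with amplitude $A$ if and only if there is a sequence $\tau$, allowed by Table 1, such that inside*

$$P(N>t)\sim g(t),\qquad r+M_1(t)\sim G(t),\qquad M_2(t)=O\big(t^2g(t)\big).\tag{4.3}$$

The first condition fixes the tail, and the second ties it to the off-time. The third says that the white noise from clusters shorter than $t_1$ does not cover the power law.

### 4.3. *A crossover that does not appear in the spectrum*

For $b<1$, the tail in Table 1 behaves like $t^{-b}$ for $t\ll\tau$ and like $t^{b-2}$ for $t\gg\tau$. These tails correspond to $z=-1-b$ and $z=b-3$, the two exponents known to give the same slope [1, 2, 5]. Theorem 2 shows that they are the two ends of one family, and that there are no other solutions.

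The crossover $\tau$ can be placed anywhere in the scaling region, for instance at $\sqrt{t_1t_2}$ (Appendix C.1). The spectrum has the same slope and amplitude on both sides of $1/\tau$. A pure power-law spectrum therefore does not imply a power-law distribution. Note that this tail differs from the survival function $E_{a,1}(-t^a)$ of the fractional Poisson process [12].

## 5. Power-Law Distributed Clusters

Let $q_n\propto n^z$ for $n\le N_{max}$, with fixed $-3<z<-1$, with $r\ge1$, and with $N_{max}\to\infty$. As in [1], we take $t_1=1$ and $t_2=N_{max}$. Put $\mu=-1-z$ and $p=1/\zeta(-z)$. Appendix C.2 shows that inside, however $r$ varies,

$$\Phi(1/t)\sim\frac{\pi p}{\Gamma(1+\mu)\sin(\pi\mu/2)}\;\frac{r^2\,t^{2-\mu}}{|r+m_*|^2},\qquad 
m_*=\begin{cases}\bar N,&\mu>1,\\ p\ln t,&\mu=1,\\ (p/\mu)\,\Gamma(1-\mu)\,(t/i)^{1-\mu},&\mu<1.\end{cases}\tag{5.1}$$

This is a uniform counterpart of the approximations (24) and (29) of [5]. Its consequences are listed in Table 2.

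Table 2. All cases in which $q_n\propto n^z$ gives a pure shape throughout the scaling region.

| Exponent | Slope | Necessary and sufficient condition |
|---|---|---|
| $-3<z<-2$ | $b=z+3$ | none |
| $z=-2$ | $b=1$ | $r/\ln N_{max}\to\infty$ |
| $-2<z<-1$ | $b=z+3$ | $N_{max}^{z+2}=O(r)$ |
| $-2<z<-1$ | $b=-1-z$ | $r=O(1)$ |

For $-2<z<-1$ the spectrum bends at $t\asymp r^{1/(z+2)}$. This point equals $N_{max}$ at $\hat z=-2+\log r/\log N_{max}$, the exponent of maximal slope found in [1]. Beyond $\hat z$, the slope reported there is that of a chord across two different power laws.

For $z=-2$ and fixed $r$, widening the scaling region does not produce a pure 1/f shape. In the limit, $f\Phi$ is four times as large at $t=N_{max}^{1/4}$ as at $t=N_{max}^{1/2}$. When the condition in Table 2 does hold, the amplitude tends to $C=3/\pi^2\approx0.30$, in place of the estimate $0.2$ in [1]. The on-fraction $\beta_{im}=\bar N/(r+\bar N)$ then tends to zero.

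## 6. The Extreme Value of the 1/f Amplitude

With the tail in Table 1, the on-fraction need not vanish. Following [1], we measure the strength of 1/f noise by $\alpha_{im}=2C/(r+\bar N)$.

**Theorem 3.** *Fix any $r>0$ and $\bar N>1$. Every sequence of processes with these means and a pure 1/f shape satisfies*

$$\limsup\;\alpha_{im}\ln\frac{t_2}{t_1}\;\le\;\frac{r^2(\bar N-1)}{(r+1)(r+\bar N)^2}.\tag{6.1}$$

*The bound is attained. Put*

$$B=\frac{(r+1)(r+\bar N)}{\bar N-1}\ln N_{max},\qquad \ln\tau=\frac B{r+1},$$

*and let*

$$P(N>n)=\frac B{\ln(\tau/(n+1))}-\frac B{\ln(\tau/n)},\qquad1\le n<N_{max}.\tag{6.2}$$

*For large $N_{max}$ this is a distribution on $\{1,\dots,N_{max}\}$ with mean $\bar N$. It has a pure 1/f shape with $t_1=\ln N_{max}$ and $t_2=N_{max}$, and it gives equality in (6.1).*

The usual comparison of the integrated spectrum with the variance of the gate gives only the larger bound $\beta_{im}(1-\beta_{im})$.

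In Theorem 3 the mean intermission may be far shorter than the mean inter-event time. So the two requirements stated in [5] can both be dropped. What remains necessary is the local relation $tP(N>t)\ll r+M_1(t)$, which follows from Table 1.

## 7. Non-exponential Intermissions and Rectangular Signals

**Theorem 4.** *Let $\delta=r\xi$, where $\xi>0$ has a fixed distribution with a density, mean 1 and finite variance. Then Theorems 2 and 3 hold unchanged. Theorem 2 also holds for the gate spectrum $\Psi$ with any positive on-time $X$ of finite mean in place of $N$. In that case neither $t_1\ge1$ nor $At^b\to\infty$ is needed.*

The last two statements give the classification for the rectangular pulse sequences of [5].

## 8. Results and Discussions

We have found a necessary and sufficient condition for a pure $1/f^b$ shape of intermittent shot noise, with exact amplitudes, for every $0<b<2$. The condition shows how much a spectrum reveals about the clusters. For $b>1$ it fixes the exponent of the tail. For $b=1$ it fixes the tail up to the scale $\tau$ in a logarithmic factor. For $b<1$ it leaves a crossover between two exponents undetermined.

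The plain law $q_n\propto n^{-2}$ gives pure 1/f noise throughout its range only if the source is almost always off. The law (6.2) gives it at any on-fraction, with the largest possible amplitude.

The results concern the stationary spectrum in the limit of a wide scaling region. They do not cover ageing spectra [13], the boundary slopes 0 and 2, or intermissions whose shape $\xi$ has infinite variance.

## Appendix A. Proof of Theorem 1

We have $D=r^2|m'|/(r+m)^2$, where

$$m(s)=s^{-1}\langle1-e^{-sX}\rangle,\qquad|m'(s)|=s^{-2}\langle1-(1+sX)e^{-sX}\rangle .$$

For $y>0$,

$$1-\frac1e\le\frac{1-e^{-y}}{\min(y,1)}\le1,\qquad1-\frac2e\le\frac{1-(1+y)e^{-y}}{\min(y,1)^2}\le1.\tag{A.1}$$

Since $1-2/e>1/4$ and $(1-1/e)^{-2}<3$, the first statement follows.

Next, almost everywhere,

$$(\ln V)'=2P(X>t)\Big[\frac t{M_2^X}-\frac1{r+M_1^X}\Big].\tag{A.2}$$

This lies in $[0,2/t]$ because $t^2P(X>t)\le M_2^X\le tM_1^X$. This proves the second statement. The two statements together imply

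$$D(s')\le12\max\{1,(s/s')^2\}\,D(s).\tag{A.3}$$

Write $k_s(\omega)=s\omega^2/(s^2+\omega^2)^2$. For $\omega\ge Ks$ we have $k_s\le s/\omega^2\le(4/K)k_{Ks}$. For $\omega\le s/K$ we have $k_s\le\omega^2/s^3\le(4/K^3)k_{s/K}$. Since $\Psi\ge0$, the two ranges contribute at most

$$\frac4KD(Ks)+\frac4{K^3}D(s/K)\le\frac{96}KD(s).\qquad\blacksquare$$

## Appendix B. Proof of Theorem 2

### B.1. *Two lemmas*

The first lemma is the standard monotone-density argument [7], written for sequences.

**Lemma 1.** *Let $\gamma$ be positive, continuous and nonincreasing on $(0,\infty)$, with $\gamma(\infty)=0$ and $\int_0^1y\gamma\,dy<\infty$. Let $t,w>0$ be sequences, and let $Y$ be $N$ or $X$. Consider the condition*

$$\frac{M_2^Y(xt)}{t^2w}\to2\int_0^xy\gamma(y)\,dy\quad\text{for all }x>0.\tag{B.1}$$

*(i) If $|m'(\sigma/t)|/(t^2w)\to\int_0^\infty ye^{-\sigma y}\gamma\,dy$ for all $\sigma>0$, then (B.1) holds for $X$.*

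*(ii) Condition (B.1) implies $P(Y>xt)/w\to\gamma(x)$ for all $x>0$.*

*(iii) Condition (B.1) for $X$ implies, for $\sigma=1$ and $\sigma=i$,*

$$\frac{m(\sigma/t)-M_1^X(t)}{tw}\to J(\sigma):=\int_0^\infty\big(e^{-\sigma y}-\mathbf 1_{y<1}\big)\gamma(y)\,dy.\tag{B.2}$$

*Proof.* Put $F(y)=P(Y>yt)/w$. Condition (B.1) says that the distribution functions of the measures $yF\,dy$ converge to that of $y\gamma\,dy$. Statement (i) is therefore the continuity theorem for Laplace transforms of measures [7, XIII.1, Theorem 2a].

For (ii), use monotonicity to bound $F(x)$ between its $y\,dy$-averages over $[x,x+\varepsilon]$ and $[x-\varepsilon,x]$. Pass to the limit and then let $\varepsilon\to0$.

The left side of (B.2) is the same integral with $F$ in place of $\gamma$. The part over $[0,1]$ converges because $(e^{-\sigma y}-1)/y$ is continuous there. The part over $[1,K]$ converges by (ii) and bounded convergence. By the second mean value theorem, the remainders are at most $4F(K)$ and $4\gamma(K)$ in modulus. Now let $K\to\infty$. ∎

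**Lemma 2.** *For $t\ge1$,*

$$(1-t^{-1/2})M_1\le M_1^X\le M_1,\qquad\Big|\sqrt{M_2^X}-\sqrt{M_2}\Big|\le M_2^{1/4}.$$

*Proof.* Write $X=T_N$, where $T_u$ is an independent gamma process with mean and variance $u$. Put $d_n=\min(n,t)-\min(T_n,t)$. Jensen's inequality gives $\langle d_n\rangle\ge0$.

For $n>t$ we have $0\le d_n\le|T_t-t|$. Hence $\langle d_n\rangle\le\sqrt t$ and $\langle d_n^2\rangle\le t$.

For $n\le t$ we have $\langle d_n^2\rangle\le n$ and $\langle d_n\rangle=\langle(T_n-t)_+\rangle$. The function $u\mapsto\langle(T_u-t)_+\rangle$ vanishes at 0. It is convex, because $T$ has stationary independent nonnegative increments and $(x-t)_+$ is convex. Hence $\langle d_n\rangle\le(n/t)\sqrt t$.

Averaging over $n$ gives the first claim and $\langle d_N^2\rangle\le M_1\le\sqrt{M_2}$. Minkowski's inequality gives the second claim. ∎

Consequently $M_1^X\sim M_1$ inside. If in addition $t^2w\to\infty$, then (B.1) holds for $N$ exactly when it holds for $X$.

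### B.2. *The local form of Table 1*

We use the following facts for $0<a<1$ and $\kappa\ge0$ [14]. The function $y^{a-1}E_{a,a}(-\kappa y^a)$ is positive and decreasing. Its integral from 0 is $y^aE_{a,1+a}(-\kappa y^a)$, and its Laplace transform is $1/(\sigma^a+\kappa)$. As $x\to\infty$,

$$E_{a,a}(-x)\sim\frac{a}{\Gamma(1-a)\,x^2},\qquad E_{a,1+a}(-x)\sim\frac1x .$$

Let $t$ lie inside. A limit can be verified by showing that every subsequence has a further subsequence with that limit. We may therefore assume one of two cases.

**Case I:** $b\ge1$, or $b<1$ and $t/\tau\to\infty$. Put

$$w=\frac{G(t)^2\,t^{b-2}}{B\,\Gamma(b)},\qquad\gamma(y)=y^{b-2}.$$

Then $G(xt)\sim G(t)$ for fixed $x$, and $tw=o(G(t))$. Moreover,

$$-\mathrm{Im}\,J(i)=\int_0^\infty y^{b-2}\sin y\,dy=\frac{\Gamma(b)}{2c_b}.\tag{B.3}$$

**Case II:** $b<1$ and $(t/\tau)^a\to\kappa<\infty$. Put

$$w=aBt^{-b},\qquad\gamma(y)=y^{a-1}E_{a,a}(-\kappa y^a).$$

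Then, using Abel's theorem for $\sigma=i$,

$$G(t)\sim tw\int_0^1\gamma\,dy,\qquad J(\sigma)=\frac1{\sigma^a+\kappa}-\int_0^1\gamma\,dy.\tag{B.4}$$

In both cases $g(xt)/w\to\gamma(x)$, and

$$t^2w\asymp At^b\,[G(t)/r]^2.\tag{B.5}$$

In particular, $t^2w\to\infty$ whenever $r=O(G(t))$.

### B.3. *Sufficiency*

Assume (4.3). The first condition gives $F(y)=P(N>yt)/w\to\gamma(y)$. The third gives

$$\limsup\int_0^\varepsilon yF\,dy\le\text{const}\cdot\varepsilon^2\gamma(\varepsilon),$$

which tends to zero with $\varepsilon$. Bounded convergence on $[\varepsilon,x]$ now yields (B.1) for $N$.

The second condition gives $r=O(G(t))$. By (B.5) and Lemma 2, (B.1) also holds for $X$, and $r+M_1^X\sim G$. Lemma 1(iii) gives

$$r+m(i/t)=r+M_1^X(t)+tw\,[J(i)+o(1)].$$

In Case I the modulus of this expression is asymptotic to $G(t)$, and its imaginary part follows from (B.3). By (2.5),

$$\Psi(1/t)\sim2r^2t\,\frac{tw\,\Gamma(b)}{2c_b\,G(t)^2}=At^b.$$

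In Case II, (B.4) gives $tw\,\rho(i/t)\to i^a+\kappa$. Since $\kappa$ is real,

$$\Psi(1/t)\sim\frac{2r^2\sin(\pi a/2)}{w}=At^b.$$

In both cases (2.4) gives (4.1).

### B.4. *Necessity*

Assume (4.1). By (2.4), $\Psi(1/t)\sim At^b$ inside. Let $1/s$ lie inside. For fixed $K$, this relation may be inserted into the part of (3.1) over $[s/K,Ks]$. By Theorem 1, the rest is at most a fraction $96/K$ of the whole. Letting $K\to\infty$ gives $D(s)\sim c_bAs^{-b}$, that is,

$$\rho'(s)\sim s^{-b}/B.\tag{B.6}$$

By (A.3), the weaker relation $\rho'(s)\asymp s^{-b}/B$ extends to the whole interval $[1/t_2,1/t_1]$.

For $b\le1$ we integrate from $1/t_2$ to $s$. For fixed $K$ the part over $[1/t_2,K/t_2]$ is $O(t_2^{b-1}/B)$, which is negligible compared with the whole integral. Define $\tau$ by $\rho(1/t_2)=\tau^{-a}/(aB)$ if $b<1$, and by $\rho(1/t_2)=\ln(\tau/t_2)/B$ if $b=1$. In the second case $\tau>t_2$. The initial value and the integral are both positive, so their asymptotic forms may be added:

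$$\rho(s)\sim\frac{s^a+\tau^{-a}}{aB}\quad(b<1),\qquad\rho(s)\sim\frac{\ln(s\tau)}B\quad(b=1).\tag{B.7}$$

For $b>1$ define $\tau$ by $\rho(1/t_1)=\tau^{b-1}/B$. Integrating $\rho'$ over $[1/t_2,2/t_2]$ shows that $t_2=O(\tau)$. Also, $\rho(1/t_1)-\rho(s)=O(s^{1-b}/B)=o(t_2^{b-1}/B)$. Hence

$$\rho(s)\sim\tau^{b-1}/B\quad(b>1).\tag{B.8}$$

This fixes $\tau$ independently of the inside sequence. Now let $t$ lie inside, and use $|m'|=\rho'/\rho^2$. In Case I, (B.6)–(B.8) give

$$r+m(\sigma/t)\sim G(t),\qquad\frac{|m'(\sigma/t)|}{t^2w}\to\Gamma(b)\,\sigma^{-b}.$$

In Case II they give

$$r+m(\sigma/t)\sim\frac{tw}{\sigma^a+\kappa},\qquad\frac{|m'(\sigma/t)|}{t^2w}\to\frac{a\sigma^{a-1}}{(\sigma^a+\kappa)^2}.$$

In each case the last limit equals $\int_0^\infty ye^{-\sigma y}\gamma\,dy$. By Lemma 1(i), (B.1) holds for $X$. Since $r\le r+m(1/t)\asymp G(t)$, it holds for $N$ as well.

Lemma 1(ii) and (B.1) at $x=1$ now give the first and third conditions of (4.3). Finally, (B.2) with $\sigma=1$ gives

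$$r+M_1^X(t)=r+m(1/t)-tw\,[J(1)+o(1)]\sim G(t).$$

Here we used $tw=o(G)$ in Case I and (B.4) in Case II. By Lemma 2 this is the second condition. ∎

## Appendix C. The Examples and the Amplitude Bound

### C.1. *Existence of the Mittag-Leffler family*

Fix $b<1$ and $r$. Fix $B$ so large that $G(1)\ge r+1$ for all $\tau\ge1$. Put

$$M_1(n)=\min\{n,\,G(n)-r\},\qquad1\le n\le N_{max}.$$

Since $G$ is increasing and concave, the increments of this sequence are nonincreasing and lie in $[0,1]$. They therefore define a tail $P(N>n)=M_1(n+1)-M_1(n)$ for $n<N_{max}$.

Because $G(n)=O(n^a)$, we have $r+M_1(n)=G(n)$ beyond an index independent of $\tau$. This gives the first two conditions of (4.3) for $t_1=1$ and $t_2=N_{max}$. The third follows from $g(t)\asymp t^{-b}(1+t/\tau)^{-2a}$. Thus every sequence $\tau\ge1$ is realized.

### C.2. *Derivation of (5.1) and Table 2*

Comparing sums with integrals gives (B.1) for $N$, with $\gamma(y)=y^{-\mu}$ and $w=pt^{-\mu}/\mu$. It also shows that $M_1(t)$ is asymptotic to $\bar N$, $p\ln t$ or $tw/(1-\mu)$, for $\mu>1$, $\mu=1$ or $\mu<1$ respectively. Since $t^2w\to\infty$, Lemmas 1 and 2 give $m(i/t)\sim m_*$ and

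$$-\mathrm{Im}\,m(i/t)\sim tw\int_0^\infty y^{-\mu}\sin y\,dy=\frac{\pi\,tw}{2\Gamma(\mu)\sin(\pi\mu/2)}.$$

As $\mathrm{Re}\,m_*>0$, there is no cancellation in $r+m_*$. So (2.5) gives (5.1) for $\Psi$. The right side diverges for $r\ge1$, and (2.4) transfers the result to $\Phi$.

For $\mu>1$, (5.1) is a pure power. For $\mu=1$ it is a pure power exactly when $r+p\ln t$ is asymptotically independent of the inside sequence. Comparing $t=N_{max}^{1/4}$ with $t=N_{max}^{1/2}$ shows that this requires $\ln N_{max}=o(r)$, which is also sufficient.

For $\mu<1$ we have $|r+m_*|\asymp r+t^{1-\mu}$. A pure power occurs exactly when one of the two terms dominates for every inside sequence. These are the last two rows of Table 2.

### C.3. *Proof of Theorem 3*

Choose inside sequences $t'<t''$ with $\ln(t''/t')\sim\ln(t_2/t_1)$. Theorem 2 and $1\le M_1\le\bar N$ give

$$\frac{\ln(t''/t')}B=\frac1{G(t')}-\frac1{G(t'')}\le\frac1{r+1}-\frac1{r+\bar N}+o(1).$$

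Since $\alpha_{im}=r^2/[B(r+\bar N)]$, this is (6.1).

For the stated $B$ and $\tau$, we have $G(1)=r+1$ and $G(N_{max})=r+\bar N$. The function $G$ is concave where $\ln(\tau/t)\ge2$, and $G'(1)=(r+1)^2/B$. For large $N_{max}$, (6.2) is therefore nonincreasing and at most 1. Summation gives $r+M_1(n)=G(n)$, so the mean is $\bar N$.

The first two conditions of (4.3) follow directly. Since $g(t)\asymp1/(Bt)$, we have $M_2(t)=1+O(t/B)$. This gives the third condition for $t\ge\ln N_{max}$. Also $At=\pi r^2t/B\to\infty$ inside. Theorem 2 gives the pure 1/f shape, and $\ln(t_2/t_1)\sim\ln N_{max}$ gives equality in (6.1). ∎

## Appendix D. Proof of Theorem 4

A subscript 0 refers to exponential intermissions with the same mean $r$. All truncated moments in this Appendix refer to $X$.

### D.1. *Comparison with exponential intermissions*

We have

$$Z=Z_0+\Delta,\qquad\Delta(s)=\frac1{1-U_\xi(rs)}-1-\frac1{rs}.$$

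For $\mathrm{Re}\,s\ge0$, $\Delta$ is bounded by a constant depending only on $\xi$. For small $|rs|$ this follows from the finite variance. Elsewhere $|U_\xi|$ stays away from 1, by the Riemann–Lebesgue lemma. On the imaginary axis,

$$\mathrm{Re}\,Z\ge\frac{1-|U_\xi|^2}{2|1-U_\xi|^2}\ge c>0,$$

because the middle term is positive and continuous, with limits $\mathrm{Var}(\xi)/2$ at zero and $1/2$ at infinity. A nonnegative harmonic function dominates the Poisson integral of its boundary values, so $\mathrm{Re}\,Z\ge c$ in the whole half-plane.

Hence (3.1) remains valid, and (2.4) holds with another constant. Since $\Psi=2\,\mathrm{Re}\,Z/(\omega^2|Z|^2)$, we have $\Psi\asymp\Psi_0$ at all frequencies. Moreover $\Psi\sim\Psi_0$ whenever $\mathrm{Re}\,Z_0\to\infty$.

Either side of the asserted equivalence now implies $\Psi_0(1/t)\asymp At^b$ inside. By Theorem 1, $V(t)\asymp At^b$ inside.

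### D.2. *The ratio $W=M_2/M_1^2$ diverges inside*

The function $W$ is at least 1, and it is nondecreasing by the calculation (A.2) with $r=0$. Suppose that $W(t)\le K$ along a subsequence, with $t$ inside. Choose a fixed $k>1$ such that $V(ku)\ge4KV(u)$ inside. For inside $u\le t/k$ we get

$$M_1(ku)^2\ge M_2(ku)/K\ge4M_2(u)\ge4M_1(u)^2.$$

Consequently

$$M_1(u)\le M_1(ku)-M_1(u)\le ku\,P(X>u)\le\frac{kM_2(u)}u\le\frac{kK\,M_1(u)^2}u .$$

Thus $M_1(u)\asymp u$ and $M_2(u)\asymp u^2$, so $V(u)\asymp\min(r,u)^2$ over an unbounded number of decades. This contradicts $V(u)\asymp Au^b$ with $0<b<2$.

### D.3. *Conclusion*

Assume (4.3). By Appendix B.3, $|\mathrm{Im}\,m(i/t)|\asymp tw\asymp M_2/t$. Also $|m(i/t)|\le2M_1$. Therefore

$$\mathrm{Re}\,Z_0(i/t)=\frac{t\,|\mathrm{Im}\,m|}{|m|^2}\ge\text{const}\cdot W\to\infty .$$

Hence $\Phi\sim\Psi\sim\Psi_0\sim At^b$.

Conversely, assume (4.1). Since $\Psi=O(\Psi_0)$, Theorem 1 again controls the outer frequencies in (3.1). So $-h'(s)\sim c_bAs^{-b}$ for $s=1/t$ with $t$ inside. Now

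$$\frac1h=\frac1{h_0}+s\Delta,\qquad\frac1{h_0}=\frac1r+\frac1m .$$

We have $sh_0\le M_1/t\le1/W\to0$, so $h\sim h_0$. By (A.1), $(1/h_0)'=|m'|/m^2\ge W/4\to\infty$, whereas $(s\Delta)'=O(1)$ by Cauchy's estimate. Thus $h'\sim h_0'$, which is (B.6). The rest of Appendix B.4 applies unchanged.

Theorem 3 was deduced from Theorem 2 alone, so it extends as well. Finally, the cluster structure and the assumptions $t_1\ge1$ and $At^b\to\infty$ entered the proof of Theorem 2 only through (2.4) and Lemma 2. Neither is needed when the theorem is stated for $\Psi$ and $X$. ∎
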